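\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\ds}{\mathfrak s}
\newcommand{\oh}{\tfrac12}
\newcommand{\pxi}{\partial_\xi}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\SQ}{SQ}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Span}{Span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\title[A short proof of Conley's classification]
{A short proof of Conley's classification of supersymmetric
pseudodifferential subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conley classified the non-resonant subquotients of length $l\le6$ of the
modules of pseudodifferential operators between tensor densities on
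$\bR^{1|1}$, under the action of the contact vector fields. We give a short
self-contained proof of his theorem, covering both parities and all
degenerate cases. Equivalence is detected by one element of the enveloping
algebra of $\Vect(\bR)$, applied to operators with constant coefficients.
This element acts by diagonal $2\times2$ matrices. After a triangular change
of basis their entries give the six polynomials of the classification, and the
continuous invariant in length~$6$ becomes a cross ratio.
\end{abstract}

\maketitle

\section{Introduction}

The differential operators between two spaces of tensor densities form a
filtered module for the Lie algebra of vector fields, and one may ask which
subquotients of such modules are equivalent. The question goes back to Duval
and Ovsienko \cite{DO97}. On the line it was taken up by Lecomte and Ovsienko
\cite{LO99}, who allowed pseudodifferential operators, by Gargoubi
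\cite{Ga00}, and by Conley and Larsen \cite{CL15}.

On the superline the relevant algebra is the Lie superalgebra $\K$ of contact
vector fields. Gargoubi, Mellouli, and Ovsienko \cite{GMO07} found that it
preserves a filtration by half-integral orders, and the resulting modules of
differential operators were classified in \cite{BBB13}. Conley \cite{Co13}
treated non-resonant pseudodifferential subquotients. His main result
classifies those of length $l\le6$: equivalence is governed by the vanishing
of certain explicit polynomials and, for $l=6$, by one rational invariant.

Conley deduces this from the main theorem of \cite{Co09}, where the entire
action of $\K$ in the projective quantization is computed by means of relative
cochains and the extremal projector and step algebra of
$\mathfrak{osp}_{1|2}$. We know of no other proof. The one given here needs
none of these tools and quotes no earlier result. It rests on two
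observations. First, for $l\le6$ an $\mathfrak{osp}_{1|2}$-map between
subquotients is a $\K$-map as soon as it commutes with one element $S$ of the
enveloping algebra of $\K_{\rm even}\cong\Vect(\bR)$ on operators with
coefficients independent of~$x$. Second, an operator on the superline is a
$2\times2$ matrix of operators on the line, and $S$ acts on each entry
separately. All the polynomials in the theorem therefore come from the value of
$S$ on $\partial_x^k$.

Several ingredients are borrowed. The splitting under $\mathfrak{osp}_{1|2}$
is due to \cite{CMZ97,GMO07,Co09}; we get it from the Scasimir operator of
\cite{Le95,ABF97}, which also figures in \cite{Co09,Co13}. The element $S$
comes from the $\mathfrak{sl}_2$ step algebra (see \cite{Co01}), and its value
on $\partial_x^k$ is a known coefficient for the ordinary line
\cite{CMZ97,CL15}. Restriction to $\Vect(\bR)$ was used to compute cohomology
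in \cite{BBBBK09}. Ben Ammar and Mtawaa \cite{BM26} recently combined it with
the fact that $\mathfrak{osp}_{1|2}$ and one more field generate $\K$, to
reprove the classification of invariant bilinear operators. Our last step,
rescaling the summands, is that of \cite{Co13}. What we add is the reduction
to $S$ and the derivation of all the supersymmetric coefficients from the one
classical coefficient.

Section~\ref{Dfns} sets up the modules, Section~\ref{Results} states the
theorem, and Section~\ref{Proofs} proves it. Section~\ref{Remarks} records
what the method gives in higher lengths.

\section{Definitions}\label{Dfns}

We write $\bN=\{0,1,2,\ldots\}$, $(z)_r=z(z-1)\cdots(z-r+1)$, and
$\partial=\partial_x$. Brackets are supercommutators.

\subsection{Contact vector fields and tensor densities}

Let $x$ be an even and $\xi$ an odd variable, and put $D=\pxi+\xi\partial$ and
$\oD=\pxi-\xi\partial$. Then $D^2=\partial=-\oD^2$ and $[D,\oD]=0$. For
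$\lambda\in\bC$, $i\in\bN$, and $f=x^i$, define operators on $\bC[x,\xi]$ by
\begin{equation}\label{L}
 L_\lambda(e_{i-1})=f\partial+f'(\lambda+\oh\xi\pxi),\qquad
 L_\lambda(e_{i-1/2})=fD+2\lambda f'\xi.
\end{equation}
At $\lambda=0$ these are the standard basis $e_{-1},e_{-1/2},e_0,\ldots$ of
$\K$. For every $\lambda$ they define a representation of $\K$, the
\emph{tensor density module} $\F_\lambda$. The brackets are
\[
 [e_r,e_{r'}]=\begin{cases}
 (r'-r)\,e_{r+r'},& r,r'\in\bZ,\\
 (r'-\oh r)\,e_{r+r'},& r\in\bZ,\ r'\notin\bZ,\\
 2\,e_{r+r'},& r,r'\notin\bZ.\end{cases}
\]
In particular $\K$ is generated by its odd part, and indeed by $e_{\pm1/2}$
and $e_{3/2}$. The elements $e_{\pm1/2}$ generate the \emph{projective
subalgebra} $\ds=\Span\{e_r:|r|\le1\}\cong\mathfrak{osp}_{1|2}$. Eigenvalues
of $e_0$ are called \emph{weights}; $e_r$ raises weights by $r$.

\subsection{Pseudodifferential operators}

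For $k\in\bC$, let $\partial^k$ be an even symbol commuting with $\xi$ and
$\pxi$, subject to $\partial^k\partial^{k'}=\partial^{k+k'}$ and
$\partial^k\circ f=\sum_{i\ge0}\binom ki f^{(i)}\partial^{k-i}$ for
$f\in\bC[x]$. The even and odd monomials of order $k$ are
\[
 Z_k^0=\partial^k,\qquad Z_k^1=\partial^{k-1/2}\,\oD.
\]
Up to non-zero scalars they are the symbols $\oD^{2k}_p$ of \cite{Co13}. For
$\lambda,\mu\in\bC$ and $p\in\bZ_2$, let $\Psi^{k,p}_{\lambda,\mu}$ be the
space of formal series $\sum_{j\in\frac12\bN}F_jZ_{k-j}^{p+2j}$ with
$F_j\in\bC[x,\xi]$. An element $X$ of $\K$ acts on such series by
\[
 X\cdot T=L_\mu(X)\circ T-(-1)^{|X||T|}\,T\circ L_\lambda(X).
\]
We use the parameters
\[
 \delta=\mu-\lambda,\qquad \sigma=\lambda+\mu-\oh,\qquad
 \gamma=3\sigma^2,\qquad \gamma^{1/2}=\sqrt3\,\sigma.
\]

\begin{lemma}\label{symbol}
$\Psi^{k,p}_{\lambda,\mu}$ is stable under $\K$, and
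$X\cdot(FZ_k^p)\equiv\bigl(L_{\delta-k}(X)F\bigr)Z_k^p$ modulo
$\Psi^{k-1/2,\,p+1}_{\lambda,\mu}$.
\end{lemma}

\begin{proof}
It is enough to take $X=fD$. Then
\[
 X\cdot(FZ^p_k)=\bigl(L_\delta(X)F\bigr)Z^p_k
 +(-1)^{|F|}F\,[L_\lambda(X),Z^p_k].
\]
Since $D=\oD+2\xi\partial$, we have
$[L_\lambda(X),\partial^k]\equiv-2kf'\xi\partial^k$ modulo lower orders. Also
$[L_\lambda(X),\oD]=-f'\xi\oD+2\lambda f'$. Hence
$[L_\lambda(X),Z^p_k]\equiv-2kf'\xi Z^p_k$ in both parities.
\end{proof}

\subsection{Subquotients and resonance}

Fix $n\in\bC$ and an integer $l\ge1$, and put $J=\{0,\oh,\ldots,\oh(l-1)\}$.
The \emph{subquotients of length $l$} are the modules
\[
 M=\SQ^{\delta-n,\,p,\,l}_{\lambda,\mu}
 =\Psi^{\delta-n,\,p}_{\lambda,\mu}\big/
  \Psi^{\delta-n-l/2,\,p+l}_{\lambda,\mu}.
\]
Write $v_j$ both for $Z^{p+2j}_{\delta-n-j}$ and for its class in $M$, so that
$M=\bigoplus_{j\in J}\bC[x,\xi]v_j$. By Lemma~\ref{symbol}, the spaces
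$\bigoplus_{i\ge j}\bC[x,\xi]v_i$ filter $M$ by submodules. The
\emph{symbol}, that is, the coefficient of $v_j$, identifies the $j$th factor
with $\F_{n+j}$, its parity shifted by $p+2j$.

The vector $v_j$ has weight $n+j$, while $x$ and $\xi$ contribute $1$ and
$\oh$ to the weight. Moreover $e_{-1/2}\cdot Fv_j=D(F)v_j$ and
$e_{-1}=e_{-1/2}^2$, so in $M$
\begin{equation}\label{kernels}
 \ker e_{-1/2}=\Span\{v_j:j\in J\},\qquad
 P:=\ker e_{-1}=\Span\{v_j,\,\xi v_j:j\in J\}.
\end{equation}
The first of these spaces determines $n$ and $l$. We therefore compare $M$ only
with $M'=\SQ^{\delta'-n,\,p',\,l}_{\lambda',\mu'}$, whose data we mark with
primes.

An equivalence $M\to M'$ preserves weights. As vectors of weight $n+j$ in $M$
have parity $p+2j$, it is homogeneous of parity $p-p'$. Composing an odd
intertwining map with the parity operator removes the signs from the
intertwining relation, and conversely. So in all cases \emph{$M$ and $M'$ are
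equivalent if and only if some linear bijection between them commutes with
every $e_r$}. Below, $\K$-maps and $\ds$-maps are meant in this sign-free
sense.

Following \cite{Co13}, we call $n$ \emph{non-resonant} if
\begin{equation}\label{nonres}
 2n+i\ne0\qquad\text{for all integers $i$ with }0\le i\le l-2.
\end{equation}

\section{Lengths $l\le6$}\label{Results}

Conley's six polynomials are
\begin{align*}
 B^0_{m+3/2,\,m}&=\gamma^{1/2},\\
 B^1_{m+3/2,\,m}&=\gamma-3(m+\oh)\delta-\tfrac34,\\
 B^0_{m+2,\,m}&=\gamma-(m+\tfrac32)(2\delta+m+\oh),\\
 B^1_{m+2,\,m}&=\gamma-m(2\delta+m+1),\\
 B^0_{m+5/2,\,m}&=\gamma-(m+1)\delta-\tfrac34,\\
 B^1_{m+5/2,\,m}&=\gamma^{1/2}\bigl[\gamma-4(m+1)\delta+(m+1)^2-3\bigr].
\end{align*}
Call $(i,j)\in J\times J$ an \emph{edge} if $i-j\in\{\frac32,2,\frac52\}$, and
attach to it the number
\[
 b_{i,j}=\begin{cases}
 (\delta-n-j)_{\lceil i-j\rceil}\,B^0_{n+i,\,n+j},& p+2j\text{ even},\\[3pt]
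 (\delta-n-j-\oh)_{\lfloor i-j\rfloor}\,B^1_{n+i,\,n+j},& p+2j\text{ odd}.
 \end{cases}
\]
The \emph{simultaneous vanishing condition} (SVC) of \cite{Co13} says that
$b_{i,j}$ and $b'_{i,j}$ vanish on the same edges. For $l=6$ put
\[
 \beta=b_{5/2,\,0}\;b_{2,\,1/2}\;b_{5/2,\,1/2}\;b_{2,\,0},\qquad
 I^p_n(\gamma,\delta)=
 \frac{B^p_{n+5/2,\,n}\;B^{p+1}_{n+2,\,n+1/2}}
      {B^{p+1}_{n+5/2,\,n+1/2}\;B^p_{n+2,\,n}}.
\]

\begin{thm}[Conley]\label{main}
Let $l\le6$, let $n$ be non-resonant, and let $p,p'\in\bZ_2$ be arbitrary.
\begin{enumerate}
\item[(i)] If $l\le5$, or if $l=6$ and $\beta\beta'=0$, then $M$ and $M'$ are
equivalent if and only if the SVC holds.
\item[(ii)] If $l=6$ and $\beta\beta'\ne0$, then $M$ and $M'$ are equivalent
if and only if the SVC holds and
$I^p_n(\gamma,\delta)=I^{p'}_n(\gamma',\delta')$.
\item[(iii)] $M$ is equivalent to the direct sum of its $l$ factors if and
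only if all $b_{i,j}$ vanish.
\end{enumerate}
\end{thm}

With $k=\delta-n$, the falling factorials in the four factors of $\beta$ are,
in order,
\begin{equation}\label{poch}
 (k)_3,\ \ k-1,\ \ (k-1)_2,\ \ (k)_2\quad\text{if }p=0;\qquad
 \text{all equal to }(k-\oh)_2\quad\text{if }p=1.
\end{equation}
Thus $\beta=0$ exactly when one of the four polynomials in $I^p_n$ vanishes,
or $p=0$ and $\delta-n\in\{0,1,2\}$, or $p=1$ and
$\delta-n\in\{\oh,\frac32\}$. These are the exceptional cases listed in
\cite{Co13}, so Theorem~\ref{main} comprises Propositions 4.1--4.3 and all
three parts of Theorem~4.4 of that paper.

\section{Proofs}\label{Proofs}

Throughout, $n$ is non-resonant. The length is arbitrary unless stated
otherwise.

\subsection{Projective maps}

\begin{lemma}\label{split}
There are $\ds$-maps $Q_j:\F_{n+j}\to M$, $j\in J$, such that $Q_j(F)$ is
$Fv_j$ plus terms of lower order and $M=\bigoplus_jQ_j(\F_{n+j})$. The
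bijective $\ds$-maps $M\to M'$ are precisely the maps
\begin{equation}\label{Phi}
 \Phi:Q_j(F)\mapsto a_jQ'_j(F),\qquad a_j\in\bC^\times.
\end{equation}
\end{lemma}

\begin{proof}
The relations $[e_{1/2},e_{-1/2}]=2e_0$ and $[e_0,e_r]=re_r$ show that
$\Omega=e_0-e_{1/2}e_{-1/2}-\frac14$ anticommutes with $e_{\pm1/2}$. So does
the operator $\epsilon$ which is $(-1)^{2j}$ in weight $n+j$. Hence
$\epsilon\Omega$ commutes with $\ds$.

By \eqref{L}, $\Omega$ acts on $\F_\nu$ as $(\nu-\frac14)(1-2\xi\pxi)$, so
$\epsilon\Omega$ is the scalar $(-1)^{2j}(n+j-\frac14)$ on the $j$th factor of
$M$. Two of these scalars, with indices $i\ne j$, agree only if $i+j-\oh$ is an
integer equal to $-2n$, which \eqref{nonres} forbids. Thus $M$ is the direct
sum of $l$ eigenspaces of $\epsilon\Omega$, and the symbol maps the $j$th one
isomorphically onto $\F_{n+j}$. Let $Q_j$ be the inverse.

An $\ds$-map $M\to M'$ commutes with $\epsilon\Omega$, so it induces an
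$\ds$-endomorphism of each $\F_{n+j}$. This is a scalar, because the weight
spaces of $\F_{n+j}$ are lines and $D$ maps each onto the preceding one.
\end{proof}

By \eqref{kernels}, $Q_j(1)=v_j$. Put $w_j=Q_j(2\xi)$. The $v_j$ and $w_j$
form a basis of $P$, and
\begin{equation}\label{w}
 e_{1/2}v_j=(n+j)w_j,\qquad \Phi v_j=a_jv'_j,\qquad \Phi w_j=a_jw'_j.
\end{equation}

\subsection{Reduction to one operator}

Define
\[
 S=3e_1^2-2e_2(2e_0+1).
\]
If $z$ has weight $m$ and $e_{-1}z=0$, then $e_{-1}e_1^2z=2(2m+1)e_1z$ and
$e_{-1}e_2z=3e_1z$. Hence $e_{-1}Sz=0$. In particular, $S$ preserves $P$.

\begin{lemma}\label{reduce}
For $l\le6$, an $\ds$-map $\Phi:M\to M'$ is a $\K$-map if and only if
$S\Phi=\Phi S$ on $P$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency put $\Delta_r=e_r\Phi-\Phi e_r$; we must
show that $\Delta_{3/2}=0$. As $\Phi$ commutes with $\ds$, the brackets of
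$\K$ give
\begin{align}
 e_{-1/2}\Delta_2-\Delta_2e_{-1/2}&=\tfrac32\Delta_{3/2},\label{d1}\\
 e_{-1/2}\Delta_{3/2}+\Delta_{3/2}e_{-1/2}&=0,\label{d2}\\
 e_{1/2}\Delta_{3/2}+\Delta_{3/2}e_{1/2}&=2\Delta_2.\label{d3}
\end{align}
Let $P_0$ be the part of $P$ in the weights $m=n+j$ with $j\le\oh l-2$. In
weight $m$ we have $S\Phi-\Phi S=-2(2m+1)\Delta_2$, and $2m+1\ne0$ by
\eqref{nonres}. So $\Delta_2$ kills $P_0$. Since $e_{-1/2}P_0\subset P_0$,
\eqref{d1} shows that $\Delta_{3/2}$ kills $P_0$ too.

Suppose that $\Delta_{3/2}z\ne0$, where $z$ has weight $n+j$ and $j$ is
minimal. By \eqref{d2}, $\Delta_{3/2}z\in\ker e_{-1/2}$, so \eqref{kernels}
gives $j+\frac32\in J$, that is, $j\le\oh l-2\le1$. If $j<1$, then $z\in P_0$,
a contradiction. If $j=1$, then $z\in P_0+\bC e_{1/2}^2v_0$, because
$e_{1/2}^2v_0$ has symbol $2nx\ne0$. But $e_{1/2}v_0\in P_0$, so \eqref{d3}
gives $\Delta_{3/2}e_{1/2}^2v_0=0$, again a contradiction.
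\end{proof}

\subsection{The ordinary line}

For the next lemma only, let $e_{i-1}$ act on ordinary pseudodifferential
operators by
$T\mapsto(f\partial+\mu f')\circ T-T\circ(f\partial+\lambda f')$, where
$f=x^i$. Then $\partial^k$ has weight $\mu-\lambda-k$.

\begin{lemma}\label{line}
If $\partial^k$ has weight $N-\oh$, then
\[
 S\cdot\partial^k=(k)_2\,
 \bigl[3(\lambda+\mu-1)^2-2N(\mu-\lambda)-N^2-\tfrac34\bigr]\,\partial^{k-2}.
\]
\end{lemma}

\begin{proof}
$S\cdot\partial^k$ is killed by $e_{-1}$, so its coefficients are constant. We
may therefore compute modulo the operators $x\circ T$, which form a space
stable under $e_1$ and $e_2$. For $r=1,2$,
\[
 e_r\cdot\partial^k\equiv
 -\partial^k\circ\bigl(x^{r+1}\partial+(r+1)\lambda x^r\bigr)
 \equiv-(k)_r\bigl(k-r+(r+1)\lambda\bigr)\partial^{k-r}.
\]
Hence $S\cdot\partial^k$ is $(k)_2\,\partial^{k-2}$ times
$3(k-1+2\lambda)(k-2+2\lambda)+4N(k-2+3\lambda)$. Put $y=\lambda+\mu-1$, so
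that $k+2\lambda=y-N+\frac32$. The last expression becomes
\[
 3(y-N)^2-\tfrac34+2N(3y-2N-\mu+\lambda)
 =3y^2-2N(\mu-\lambda)-N^2-\tfrac34.\qedhere
\]
\end{proof}

\subsection{The matrix of $S$}

Let $\theta_j$ be $\sqrt3$ if $p+2j$ is even and $-1$ if it is odd. Rescale
the numbers attached to the three kinds of edges as follows:
\[
 c_{j+3/2,\,j}=\theta_j\,b_{j+3/2,\,j},\qquad
 c_{j+2,\,j}=b_{j+2,\,j},\qquad
 c_{j+2,\,j-1/2}=\theta_j^{-1}\,b_{j+2,\,j-1/2}.
\]
The part of $P$ of weight $n+j$ is spanned by those of $v_j$ and $w_{j-1/2}$
whose index lies in $J$. For $j>\oh l-2$ it is killed by $S$, since $P$ is zero
in weight $n+j+2$.

\begin{prop}\label{matrix}
Let $0\le j\le\oh l-2$ and $N=n+j+\oh$. Then
\begin{align*}
 Sv_j&=\frac N{N+1}\,c_{j+2,\,j}\;v_{j+2}+c_{j+3/2,\,j}\;w_{j+3/2},\\
 Sw_{j-1/2}&=\frac1{N^2-1}\,c_{j+2,\,j-1/2}\;v_{j+2}
   +\frac N{N-1}\,c_{j+3/2,\,j-1/2}\;w_{j+3/2}.
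\end{align*}
Here the second line is omitted if $j=0$, and the terms in $v_{j+2}$ are
omitted if $j=\oh l-2$. The factors $N$ and $N\pm1$ which remain are non-zero.
\end{prop}

\begin{proof}
The last sentence follows from \eqref{nonres}. Identify $g(x)+\xi h(x)$ with
the column $\binom gh$, so that operators on the superline become $2\times2$
matrices of operators on the line. By \eqref{L},
\begin{equation}\label{mat}
 L_\lambda(e_{i-1})=
 \begin{pmatrix}f\partial+\lambda f'&0\\0&f\partial+(\lambda+\oh)f'\end{pmatrix},
 \quad
 L_\lambda(e_{1/2})=\begin{pmatrix}0&x\\x\partial+2\lambda&0\end{pmatrix}.
\end{equation}
Put $k=\delta-n-j$, $\kappa=k-\oh=\delta-N$, $q=p+2j\in\bZ_2$, and
$u_j=2\xi Z^{q+1}_{k+1/2}-(-1)^qv_j$. In matrix form,
\begin{align*}
 q=0:&& v_j&=\begin{pmatrix}\partial^k&0\\0&\partial^k\end{pmatrix},&
        u_j&=\begin{pmatrix}-\partial^k&0\\0&\partial^k\end{pmatrix};\\
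 q=1:&& v_j&=\begin{pmatrix}0&\partial^\kappa\\-\partial^{\kappa+1}&0\end{pmatrix},&
        u_j&=\begin{pmatrix}0&\partial^\kappa\\\partial^{\kappa+1}&0\end{pmatrix}.
\end{align*}

\emph{Diagonal form.}
By \eqref{mat}, $\K_{\rm even}$ acts on each matrix entry as in
Lemma~\ref{line}, with $\mu$ raised by $\oh$ in the second row and $\lambda$
raised by $\oh$ in the second column. Each of the operators $v_j\pm u_j$ has
weight $N-\oh$ and a single non-zero entry. Writing
$A=\gamma-2N\delta-N^2-\frac34$, we obtain from the lemma
\begin{equation}\label{diag}
 S(v_j\pm u_j)=(s\pm t)(v_{j+2}\pm u_{j+2}),\quad
 s\pm t=\begin{cases}(k)_2\,(A+\frac34\pm3\sigma),&q=0,\\
 \kappa(\kappa\mp1)(A\pm N),&q=1.\end{cases}
\end{equation}

\emph{Change of basis.}
For any $j\ge\oh$, \eqref{mat} and $[\partial^k,x]=k\partial^{k-1}$ show that
$e_{1/2}v_{j-1/2}$ is
\[
 \begin{pmatrix}(k+2\lambda)\partial^k&0\\0&(2\mu-k-1)\partial^k\end{pmatrix}
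 \quad\text{or}\quad
 \begin{pmatrix}0&-(\kappa+1)\partial^\kappa\\
 (2\delta-\kappa-1)\partial^{\kappa+1}&0\end{pmatrix}
\]
according as $q$ is $0$ or $1$. In both cases this is $\tau v_j+(N-1)u_j$,
where $\tau=\sigma$ for $q=0$ and $\tau=-\delta$ for $q=1$. Applying this at
$j$ and at $j+2$ and using \eqref{w}, we find that in $M$
\[
 w_{j-1/2}=u_j+\frac\tau{N-1}\,v_j\quad(j>0),\qquad
 w_{j+3/2}=u_{j+2}+\frac\tau{N+1}\,v_{j+2}\quad(j<\oh l-2).
\]
If $j=\oh l-2$, then $v_{j+2}=0$ and $w_{j+3/2}=2\xi v_{j+3/2}=u_{j+2}$ in $M$
directly from the definitions. With the stated omissions, \eqref{diag} thus
becomes
\begin{align*}
 Sv_j&=\frac{(N+1)s-\tau t}{N+1}\;v_{j+2}+t\,w_{j+3/2},\\
 Sw_{j-1/2}&=\frac{2\tau s+(N^2-1-\tau^2)t}{N^2-1}\;v_{j+2}
   +\frac{(N-1)s+\tau t}{N-1}\;w_{j+3/2}.
\end{align*}

\emph{The entries.}
For $q=0$ we have $s=(k)_2[\gamma-N(2\delta+N)]$ and $t=3\sigma(k)_2$, so
$\tau t=\gamma(k)_2$ and
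\begin{align*}
 t&=\sqrt3\,(k)_2\,\gamma^{1/2},\\
 (N\pm1)s\mp\tau t&=N\,(k)_2\,\bigl[\gamma-(N\pm1)(2\delta+N)\bigr],\\
 2\tau s+(N^2-1-\tau^2)t
   &=\tfrac1{\sqrt3}\,(k)_2\,\gamma^{1/2}\bigl[\gamma-4N\delta+N^2-3\bigr].
\end{align*}
For $q=1$ we have $s=\kappa(\kappa A-N)$, $t=-\kappa(A-\kappa N)$, and
$\tau=-(\kappa+N)$, so
\begin{align*}
 t&=-\kappa\,\bigl[\gamma-3N\delta-\tfrac34\bigr],\\
 (N\pm1)s\mp\tau t&=N\kappa(\kappa\mp1)(A+1\pm\delta)\\
   &=N\kappa(\kappa\mp1)\bigl[\gamma-(N\mp\oh)(2\delta+N\pm\oh)\bigr],\\
 2\tau s+(N^2-1-\tau^2)t&=-\kappa(\kappa^2-1)(A+N\delta+N^2)\\
   &=-(\kappa+1)_3\,\bigl[\gamma-N\delta-\tfrac34\bigr].
\end{align*}
Compare with Section~\ref{Results}, taking $m=N-\oh$ and parity $q$ for the
edges $(i,j)$, and $m=N-1$ and parity $q+1$ for the edges $(i,j-\oh)$. For
either $q$, the first quantity is $c_{j+3/2,\,j}$. The second is
$Nc_{j+2,\,j}$ with the upper signs and $Nc_{j+3/2,\,j-1/2}$ with the lower
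ones. The third is $c_{j+2,\,j-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemmas~\ref{split} and~\ref{reduce}, $M$ and $M'$ are equivalent if and
only if some map \eqref{Phi} commutes with $S$ on $P$. Every edge occurs in
Proposition~\ref{matrix}, each time with a non-zero factor which is the same
for $M$ and $M'$. By \eqref{w}, the condition is therefore that there be
$a_j\in\bC^\times$ with
\begin{equation}\label{scale}
 a_i\,c_{i,j}=a_j\,c'_{i,j}\qquad\text{for all edges }(i,j).
\end{equation}

This forces the SVC. Assume the SVC and delete the edges with $c_{i,j}=0$.
Each remaining edge prescribes the ratio $a_i/a_j$, and on a graph without
cycles such prescriptions can always be met. For $l=6$ the full graph is the
square with consecutive vertices $0,2,\oh,\frac52$, together with the pendant
edges $(\frac32,0)$ and $(\frac52,1)$. For $l\le5$ it is a subgraph of this
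one lacking the vertex $\frac52$. So no cycle remains unless $l=6$ and
$\beta\beta'\ne0$, which proves~(i).

If the square remains, then \eqref{scale} is solvable exactly when
\[
 \frac{c_{5/2,\,0}\;c_{2,\,1/2}}{c_{5/2,\,1/2}\;c_{2,\,0}}
\]
takes the same value for $M$ and $M'$. The constants $\theta_{1/2}^{\pm1}$
cancel in this ratio, and so do the falling factorials \eqref{poch}. What is
left is $I^p_n(\gamma,\delta)$. This proves~(ii).

For (iii), replace $M'$ by $\bigoplus_{j\in J}\F_{n+j}$, with the inclusions
as the $Q'_j$. The proofs of Lemmas~\ref{split} and~\ref{reduce} apply
unchanged. Here $S$ kills $P'$, as the kernel of $e_{-1}$ in $\F_\nu$ has only
the weights $\nu$ and $\nu+\oh$. So the condition is \eqref{scale} with all
$c'_{i,j}=0$. \qed

\section{Remarks on higher lengths}\label{Remarks}

The bound $l\le6$ entered the derivation of \eqref{scale} only through the
sufficiency half of Lemma~\ref{reduce}. Hence the solvability of
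\eqref{scale}, and with it the SVC, is necessary for equivalence in every
length. Proposition~\ref{matrix} at $j=\oh$ also explains the invariant:
$I^p_n/(n+1)^2$ is the cross ratio of the four entries of the matrix of $S$ in
weight $n+\oh$, and $6$ is the first length in which this matrix is $2\times2$.

Lemma~\ref{reduce} holds for $l=7$ as well. In its proof one now has
$j\le\frac32$. By \eqref{d3}, $\Delta_{3/2}$ kills $e_{1/2}^2v_{1/2}$, whose
symbol is $(2n+1)x\ne0$, in addition to $P_0$ and $e_{1/2}^2v_0$. It remains
to kill one vector of weight $n+\frac32$ involving $x\xi v_0$. From
$e_{3/2}^2=e_3=[e_1,e_2]$ and $e_1=e_{1/2}^2$ we get
\[
 \Delta_{3/2}e_{3/2}v_0=\Delta_3v_0=-\Delta_2e_{1/2}^2v_0
 =-\oh\Delta_{3/2}e_{1/2}^3v_0.
\]
So $\Delta_{3/2}$ kills $(e_{3/2}+\oh e_{1/2}^3)v_0$, whose symbol
$n(2n+5)x\xi$ is non-zero by \eqref{nonres}. Thus \eqref{scale} decides
equivalence in length~$7$ too. We do not reprove the supplementary results of
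\cite{Co13} on lengths $l\ge8$ or on lacunary subquotients.

\end{document}
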